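\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\newcommand{\nn}{\mathfrak n}
\newcommand{\e}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\begin{abstract}
We study a birth-and-death model for a diploid population of size of order $K$, with competition and Mendelian reproduction. New alleles are dominant, and mutations are separated by times of order $K^\beta$. Under a non-degeneracy condition we identify the limit on the mutation time scale, up to the first return of an old allele. It is a Trait Substitution Sequence with a memory of displaced alleles. If competition depends only on phenotypes, the population retains up to $\lfloor1/\beta\rfloor$ alleles, but no displaced allele recovers, however fit its phenotype has become. If competition depends on genotypes, an allele can recover after any number of substitutions, and we find sharp thresholds in $\beta$. We also settle the conjecture of Bovier, Coquille and Neukirch on recovery in their stochastic three-allele model. It is false for phenotypic competition, and otherwise recovery occurs below an explicit critical exponent and fails above it.
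\end{abstract}

\title[Memory and recovery of recessive alleles]{Memory and recovery of recessive alleles\\ in a Mendelian diploid model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\footnotesize\emph{Keywords} Adaptive dynamics, dominance, trait substitution sequence, selection equation, recovery of alleles.}

\section{Introduction}

In a large clonal population with rare mutations, a trait that has been displaced is forgotten. It dies out in a time of order $\ln K$, where $K$ is the carrying capacity, and thus long before the next mutation. This fact underlies the derivation of the \emph{Trait Substitution Sequence} (TSS) by Champagnat \cite{C06} and of its polymorphic extension \cite{CM11}. Collet, M\'el\'eard and Metz \cite{CMM13} obtained the same picture for diploid populations with co-dominant alleles.

Complete dominance changes it. A rare recessive allele is sheltered in heterozygotes and decays like $1/t$ (see e.g.\ \cite{N92}). Neukirch and Bovier \cite{NB} proved that in the individual-based model it survives for a time of order at least $K^{1/4-\alpha}$. The improvement to $K^{1/2-\alpha}$ is noted in \cite{BCN}, and the square-root scale is known for the Wright--Fisher diffusion \cite{EHPR}. The motivation of \cite{NB} was that a later mutation might make the old allele fit again, so that it \emph{recovers}. Bovier, Coquille and Neukirch \cite{BCN} studied this scenario for a deterministic system with three alleles and a reproductive incompatibility; see also \cite[Chapter 10]{BK}. They conjectured that the stochastic system recovers with positive probability, and they anticipated a limit process richer than the TSS.

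In the present paper we construct this process and decide when recovery occurs. Suppose that mutations are separated by times of order $K^\beta$, $0<\beta<1/2$. The displaced alleles form a small Mendelian population of their own, which evolves in logarithmic time. Their frequencies are powers of $K$ whose exponents follow an explicit piecewise linear path, and recovery takes place when the mean fitness of this hidden population becomes positive (Theorem \ref{hidden}). On the mutation time scale, the resident allele and the vector of exponents converge to a Markov jump process (Theorem \ref{tss}). We obtain three concrete answers.
\begin{enumerate}
\item If competition depends only on phenotypes, the allele that was resident $r$ substitutions ago has frequency $K^{-r\beta+o(1)}$ when $(r+1)\beta<1$, and is extinct when $(r+1)\beta>1$. It does not recover, whatever its invasion fitness (Corollary \ref{pheno}).
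\item If competition depends on genotypes, an allele can recover after arbitrarily many substitutions. We give examples with a sharp threshold in $\beta$ (Corollary \ref{deep}).
\item In the model of \cite{BCN} recovery has an explicit critical exponent (Theorem \ref{bcn}). This exponent is zero in the basic, phenotypic version of the model, where the conjecture is therefore false.
\end{enumerate}
By recovery we always mean the return to a macroscopic frequency. We do not follow the population beyond this event.

Piecewise linear limits for exponents are known in clonal models on the time scale $\ln K$ \cite{DM,CMT,CKS}. Here they arise on the scales $K^u$, and alleles are lost while they still have polynomially many copies. We identify the limit through the relation between the selection equation and best-reply dynamics \cite{HSV}, together with a monotonicity argument of the kind used for fictitious play in \cite{MS}. The stochastic estimates rest on Fisher's idea of weighting individuals by their reproductive value \cite{F30}.

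\section{Model setup and goals}

\subsection{Introduction of the model}
We use the model of \cite{CMM13,NB} with alleles $0,1,\dots,H$ and constant fertility $f>0$. A genotype is an unordered pair $g=ij$. Let $N_g$ be the number of individuals of genotype $g$, and put $n_g=N_g/K$ and $N=\sum_gN_g$. The number of copies and the frequency of allele $i$ are
\[
N_i=\sum_jN'_{ij},\qquad p_i=\frac{N_i}{2N},\qquad\text{where } N'_{ij}=(1+\mathbf 1_{i=j})N_{ij},
\]
with $p_i=0$ if $N=0$. Every individual reproduces at rate $f$ with a uniformly chosen partner. The total birth rate of genotype $ij$ and the per capita death rate of genotype $g$ are
\begin{equation}\label{rates}
fN(2-\mathbf 1_{i=j})p_ip_j\qquad\text{and}\qquad d_g(n)=D_g+\sum_{g'}c_{g,g'}n_{g'}.
\end{equation}
Each birth is marked with probability $\mu_K$. At a marked birth one of the two alleles of the newborn is chosen at random. If it is $k$, it turns into $l>k$ with probability $m(k,l)$, and is unchanged with probability $1-\sum_{l>k}m(k,l)$.

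\subsection{Goal}
Put $L=\ln K$. We want to describe the densities $n(t)$ together with the exponents
\[
X_i(t)=\frac{\ln p_i(t)}{L}\in[-\infty,0].
\]
Since $N=O(K)$, convergence of $X_i$ to $-\infty$ means that allele $i$ is absent. For $\delta>0$, the \emph{recovery time} $R_\delta$ is the first time at which one of the sums $\sum_{i<l}p_i$ is at least $\delta$, after having been smaller than $1/L$.

\subsection{Assumptions on the model}
The alleles are ordered by dominance, so that the phenotype of $ij$ is $[ij]=\max(i,j)$.
\begin{itemize}
\item[\textbf{(A)}] $D_g=D_{[g]}\in(0,f)$ and $c_{g,g'}\ge0$. If $[g]=[g']=k$, then $c_{g,g'}=c_k>0$.
\end{itemize}
Competition between different phenotypes may thus depend on the genotypes, as in \cite{BCN}. We call it \emph{phenotypic} if $c_{g,g'}$ depends only on $[g]$ and $[g']$.

\begin{definition}
Let $\nn_k$ be the state in which only $kk$ is present, with density $\bar n_k=(f-D_k)/c_k$. The \emph{invasion fitness} and the \emph{reproductive value} of $g$ in this state are
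\[
F_{g,k}=f-d_g(\nn_k),\qquad v^k_g=f/d_g(\nn_k).
\]
When $k$ is resident, the alleles $i<k$ are called \emph{hidden}. Their \emph{selection matrix} is
\[
S^k_{ij}=f(v^k_{ij}-1),\qquad i,j<k.
\]
\end{definition}
The matrix $S^k$ is symmetric, and $S^k_{ij}$ has the sign of $F_{ij,k}$. As usual for the TSS, we assume that invasion implies substitution.
\begin{itemize}
\item[\textbf{(B)}] If $m(k,l)>0$ and $F_{kl,k}>0$, then $F_{kk,l}<0$, and every solution of the deterministic system \eqref{ode} that contains only the alleles $k,l$ and has $p_l(0)>0$ converges to $\nn_l$.
\item[\textbf{(C)}] $T=T_K=1/(K\mu_K)=K^{\beta+o(1)}$ for some $\beta\in(0,1/2)$.
\end{itemize}
Lemma \ref{checkB} gives a sufficient condition for \textbf{(B)}. Limits of random quantities are in probability as $K\to\infty$, unless stated otherwise, and ``w.h.p.'' means with probability tending to one.

\section{Main theorems}

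Fix a resident $k$ and write $S=S^k$. For a nonempty set $J$ of hidden alleles, let $\mathcal P_J$ be the set of probability vectors supported in $J$, and put
\[
\lambda(J)=\max_{q\in\mathcal P_J}q\cdot Sq.
\]
A vector $q\in\mathcal P_J$ is an \emph{equilibrium of $J$} if $(Sq)_i\le q\cdot Sq$ for all $i\in J$. Equality then holds on the support of $q$. Every maximiser is an equilibrium. We call $J$ \emph{simple} if it has only one equilibrium, which we denote by $q_J$.

For $\xi\in[-\infty,0]^k$ let $h(\xi)=\max_i\xi_i$, and let $J(\xi)$ be the set of \emph{leaders}, that is, of alleles attaining the maximum. We call $\xi$ \emph{admissible} if
\begin{itemize}
\item $h(\xi)$ is finite, and $\xi_i+h(\xi)>-1$ for every finite coordinate;
\item $J(\xi)$ is simple and $\lambda(J(\xi))<0$;
\item there is only one leader if $h(\xi)=0$.
\end{itemize}

\begin{definition}\label{path}
The \emph{exponent path} $\xi(s)$ starts at an admissible $\xi^0$. Write $h(s)=h(\xi(s))$. The finite coordinates move with right derivative
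\[
\dot\xi_i=(Sq_{J(\xi)})_i .
\]
When $\xi_i+h$ reaches $-1$, allele $i$ is \emph{lost} and $\xi_i$ is set to $-\infty$. An \emph{arrival} is a time $s>0$ at which an allele joins the leaders. The path is stopped at the first time $s_*>0$ at which one of the following occurs.
\begin{itemize}
\item \emph{Tie}: an arrival at which an allele is lost, or $h=0$, or the set $J$ of leaders is not simple, or $\lambda(J)=0$.
\item \emph{Extinction}: $h$ reaches $-1/2$, and there is no tie.
\item \emph{Recovery}: $h$ reaches $0$, and there is no tie.
\end{itemize}
Put $u_*=\sup_{s<s_*}(-h(s))$. For $0\le u<u_*$ let
\[
\Phi_u(\xi^0)=\xi(s(u)),\qquad s(u)=\inf\{s:h(s)\le-u\}.
\]
\end{definition}

We show in Section \ref{secdet} that the path has finitely many linear pieces, that $h$ is convex, and that $s_*<\infty$. A tie requires an exact coincidence, such as two simultaneous arrivals (Lemma \ref{simple}(ii)). Similar coincidences are excluded in \cite{CMT,CKS}.

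\begin{theorem}\label{hidden}
Assume \textbf{(A)} and let $\mu_K=0$. Suppose that no allele greater than $k$ is present, that $n(0)\to\nn_k$, and that $(X_i(0))_{i<k}$ converges to an admissible $\xi^0$.
\begin{itemize}
\item[(i)] For every $u<u_*$ we have $n(t)\to\nn_k$ uniformly in $t\le K^u$. Moreover,
\[
(X_i(K^u))_{i<k}\to\Phi_u(\xi^0)
\]
uniformly on compact sets of continuity points of $u\mapsto\Phi_u(\xi^0)$ in $[0,u_*)$.
\item[(ii)] Suppose that the path ends in extinction, and let $0<\gamma<1/4$. Then w.h.p.\ all hidden alleles are absent at time $K^{1/2+\gamma}$, and $n(t)\to\nn_k$ uniformly up to that time.
\item[(iii)] Suppose that the path ends in recovery, and let $\tau_\delta=\inf\{t:1-p_k(t)\ge\delta\}$. For every $\gamma>0$ and all sufficiently small $\delta>0$, w.h.p.
\[
K^{u_*-\gamma}\le\tau_\delta\le K^{u_*+\gamma}.
\]
\end{itemize}
\end{theorem}

We now define the limit on the mutation time scale. Its states are pairs $(k,\xi)$ of a resident and the exponents of the hidden alleles, together with an absorbing state $\dagger$ that stands for recovery. It starts with resident $0$, and from $(k,\xi)$ it makes a substitution by $l$ at rate
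\begin{equation}\label{jump}
\bar n_k\,m(k,l)\,[F_{kl,k}]_+ .
\end{equation}
To find the new state, extend $\xi$ to a vector $\xi^0$ by $\xi^0_k=0$ and $\xi^0_i=-\infty$ for $k<i<l$. By \textbf{(B)}, $\xi^0$ is admissible for $S^l$. Run the exponent path from $\xi^0$.
\begin{itemize}
\item If $\beta<u_*$ and no allele is lost at time $s(\beta)$, the new state is $(l,\Phi_\beta(\xi^0))$.
\item If the path ends in recovery and $u_*<\beta$, the new state is $\dagger$.
\end{itemize}
The non-degeneracy condition is the following.
\begin{itemize}
\item[\textbf{(D)}] One of these two cases holds for each of the finitely many possible jumps.
\end{itemize}
We identify $(k,\xi)$ with the pair $(\nn_k,(\xi,0,-\infty,\dots,-\infty))$ of densities and exponents.

\begin{theorem}\label{tss}
Assume \textbf{(A)}--\textbf{(D)}. Start with allele $0$ only and $n(0)\to\nn_0$. For all sufficiently small $\delta>0$, the process that equals $(n(tT),X(tT))$ for $tT<R_\delta$, and $\dagger$ afterwards, converges in finite-dimensional distributions to the jump process just defined.
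\end{theorem}

\begin{corollary}\label{pheno}
Assume \textbf{(A)}--\textbf{(C)}, that competition is phenotypic, and that $1/\beta\notin\mathbb N$. Then \textbf{(D)} holds and $\dagger$ is never reached. The allele that was resident $r$ substitutions ago has exponent $-r\beta$ if $(r+1)\beta<1$, and is absent otherwise. In particular, after $j$ substitutions the limit process carries exactly $\min(j+1,\lfloor1/\beta\rfloor)$ alleles.
\end{corollary}

Apart from \textbf{(B)}, nothing is assumed here about the fitness of old phenotypes. They may feel no competition at all from the current resident.

\begin{corollary}\label{deep}
Let $r\ge1$, $H=r+1$, $m(k,k+1)=1$ for $k<H$, and $f>D_0>\dots>D_H>0$. Let all competition coefficients equal $c>0$, except $c_{00,HH}$ and $c_{0r,HH}$. Suppose that $F_{00,H}>0$, and put
\[
\theta=1-\frac{S^H_{0r}}{S^H_{rr}},\qquad\beta_c=\min\Big\{\frac1{r+1},\frac\theta{2r}\Big\}.
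\]
Assume \textbf{(C)}, start as in Theorem \ref{tss}, and switch mutation off when $p_H$ reaches $1/2$. For all but finitely many $\beta$, and for sufficiently small $\delta$, the probability $\PP(R_\delta<\infty)$ tends to $1$ if $\beta<\beta_c$ and to $0$ if $\beta>\beta_c$.
\end{corollary}

The last theorem concerns the model of \cite{BCN}. It has three alleles $a<A<B$ with natural death rates $D_a=D+\Delta$, $D_A=D$ and $D_B=D-\Delta$. The competition coefficients vanish between the phenotypes $a$ and $B$, and $c_{aA,BB}=c_{BB,aA}=c-\eta$. All others equal $c$. Each individual reproduces at rate $f$ with a partner chosen uniformly among the compatible individuals, and only the phenotypes $a$ and $B$ are incompatible.

\begin{theorem}\label{bcn}
In this model let $\mu_K=0$, $0<\Delta<D$, $f\ge10(D+\Delta)$ and $0\le\eta<c/2$. Suppose that $n(0)\to\nn_A$, that $X_a(0)\to-\beta$ with $0<\beta<1/2$, and that allele $B$ is carried by one individual, of genotype $AB$. Put
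\[
\theta=\frac{f\eta\bar n_B}{\Delta(f+\Delta-\eta\bar n_B)}.
\]
Then, for all sufficiently small $\delta>0$,
\[
\lim_{K\to\infty}\PP\Big(\sup_{t\ge0}n_{aa}(t)\ge\delta\Big)=
\begin{cases}\Delta/f&\text{if }\beta<\theta/2,\\ 0&\text{if }\beta>\theta/2.\end{cases}
\]
\end{theorem}

By Theorem \ref{hidden}, this initial condition is the state in which $B$ finds the population if it appears a time $K^{\beta}$ after the invasion of $A$. If $\beta>1/2$, allele $a$ is extinct by then. The critical exponent is therefore $\min(1,\theta)/2$. It vanishes for $\eta=0$, and equals $1/2$ exactly when $\eta\bar n_B\ge\Delta$. Below it, $aa$ recovers w.h.p.\ whenever $B$ invades.

\begin{remark}
The conjecture in \cite[Section 1.3]{BCN} predicts recovery for $\beta=1/2-\alpha$ and $\Delta<\alpha/(1-2\alpha)$, also when $\eta=0$. It is based on exponents stated for the deterministic system in \cite[Theorem 3.1]{BCN}, such as $1+\Delta/(1+\Delta)$ for the minimal amount of allele $a$. These exponents change when all rates are multiplied by a common factor. As this only changes the unit of time, they cannot be exact. We make no use of them.
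\end{remark}

\subsection{Outline of the proofs}
\subsubsection{Heuristics leading to the main theorems}
Let $p=(p_i)_{i<k}$ and $|p|=\sum_{i<k}p_i$. A copy of a hidden allele is selected only when it is paired with another hidden copy, which suggests $\dot p_i\approx p_i(Sp)_i$. In the clock
\begin{equation}\label{clock}
\sigma(t)=\int_0^t|p(t')|\,dt'
\end{equation}
the composition $p/|p|$ then solves Fisher's selection equation, and the parameter of the exponent path is $s=\sigma/L$. The variance of $\ln p_i$ per unit of $\sigma$ is of order $1/(Kp_i|p|)$. This explains why alleles are lost when $\xi_i+h=-1$.

Under phenotypic competition, an old allele is paired almost only with the resident or with the previous resident, and both mask it. It therefore shares the fate of the previous resident, and its own phenotype plays no role.

\subsubsection{Organisation of the proofs}
Each substitution consists of three phases.
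\begin{itemize}
\item[]\textbf{Phase 1:} Establishment of the mutant.
\item[]\textbf{Phase 2:} Replacement of the resident.
\item[]\textbf{Phase 3:} Evolution of the hidden alleles.
\end{itemize}
The first two follow \cite{C06,CMM13}, and we check that they leave the old exponents unchanged (Section \ref{secsweep}). The third is treated in Section \ref{sechidden}. The phases are combined in Section \ref{sectss}, and Theorem \ref{bcn} is proved in Section \ref{secbcn}.

\section{The deterministic system}\label{secdet}

\subsection{The large population approximation}
\begin{proposition}[{\cite[Chapter 11, Theorem 2.1]{EK}}]\label{lln}
If $\mu_K=0$ and $n(0)\to n^0\ne0$, then $n(t)$ converges, uniformly on bounded time intervals, to the solution starting at $n^0$ of
\begin{equation}\label{ode}
\dot n_{ij}=f\Sigma\,(2-\mathbf 1_{i=j})p_ip_j-d_{ij}(n)n_{ij},\qquad\Sigma=\sum_gn_g .
\end{equation}
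\end{proposition}

\begin{lemma}\label{checkB}
If all competition coefficients among $kk$, $kl$ and $ll$ are equal, then \textbf{(B)} holds for the pair $(k,l)$.
\end{lemma}
\begin{proof}
Let $\Delta=D_k-D_l=F_{kl,k}>0$. Then $F_{kk,l}=-\Delta$. With $y=n_{kk}/\Sigma$, \eqref{ode} gives
\[
\dot p_l=\Delta p_ly,\qquad\dot y=fp_k^2-(f+\Delta)y+\Delta y^2,\qquad\dot\Sigma=\Sigma(f-D_l-c_l\Sigma-\Delta y).
\]
By the first equation $p_k$ decreases and $y$ is integrable. By the second, $p_k^2$ is integrable. Hence $y\le p_k\to0$, and the third equation gives $\Sigma\to\bar n_l$.
\end{proof}

\subsection{The exponent path}
Part (ii) of the next lemma is related to Kingman's criterion for stable polymorphisms \cite{K61}.

\begin{lemma}\label{simple}
Let $J$ be simple and $q=q_J$.
\begin{itemize}
\item[(i)] The set $J'=\{i\in J:(Sq)_i=\lambda(J)\}$ is simple, and $q_{J'}=q$.
\item[(ii)] If $q_i>0$ for all $i\in J$ and $(Sq)_j>\lambda(J)$, then $J\cup\{j\}$ is simple.
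\end{itemize}
\end{lemma}
\begin{proof}
(i) An equilibrium $y$ of $J'$ satisfies $y\cdot Sy\ge q\cdot Sy=y\cdot Sq=\lambda(J)$. So it is a maximiser on $\mathcal P_J$, and $y=q$.

(ii) Let $y$ be an equilibrium of $J\cup\{j\}$ and $\lambda=y\cdot Sy$. Then $y_j>0$, since otherwise $y=q$, which is not an equilibrium of $J\cup\{j\}$. Hence $\lambda\ge q\cdot Sy>\lambda(J)$. Consider the form
\[
Q(x,x')=x\cdot Sx'-\lambda\Big(\sum_ix_i\Big)\Big(\sum_ix'_i\Big).
\]
Write $x\in\mathbb R^J$ as $\alpha q+z$ with $\sum_iz_i=0$. Then $Q(x,x)=\alpha^2(\lambda(J)-\lambda)+z\cdot Sz$. As $q$ is the unique maximiser and lies in the interior of $\mathcal P_J$, the form $Q$ is negative definite on $\mathbb R^J$.

Let $y'\ne y$ in $\mathcal P_{J\cup\{j\}}$. Then $x=y'-(y'_j/y_j)y$ is a nonzero element of $\mathbb R^J$. Since $Q(y,y)=0$ and $Q(y',y)\le0$, we get $Q(y',y')\le Q(x,x)<0$. Thus every equilibrium is the unique maximiser.
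\end{proof}

By (i), the velocity of the exponent path is constant between arrivals, and $\dot h=\lambda(J(\xi))$. An arriving allele $j$ has $(Sq)_j>q\cdot Sq$ for the current equilibrium $q$. Hence $q$ is not a maximiser for the new set of leaders, and $\lambda$ increases strictly at each arrival. So there are finitely many arrivals and $h$ is convex. As $\dot h\neq0$ before $s_*$, we have $s_*<\infty$.

The following uniqueness statement will identify the limit of the stochastic process.

\begin{lemma}\label{fp}
Let $J$ be simple, and let $Z:[0,s']\to\mathbb R^J$ be Lipschitz with $Z(0)=0$. Suppose that, for almost every $s$, $\dot Z(s)$ is a probability vector supported on those $i\in J$ that maximise $(SZ(s))_i$. Then $Z(s)=sq_J$.
\end{lemma}
\begin{proof}
Put $z(s)=Z(s)/s\in\mathcal P_J$ and $G(z)=\max_{i\in J}(Sz)_i-z\cdot Sz\ge0$. By the symmetry of $S$,
\[
\frac d{ds}\,z\cdot Sz=\frac2s(\dot Z-z)\cdot Sz=\frac2s\,G(z).
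\]
As $z\cdot Sz$ is bounded, $G(z(s))/s$ is integrable at zero. So $G(z(s_n))\to0$ along a sequence $s_n\downarrow0$. The only zero of $G$ is $q_J$, whence $z(s_n)\to q_J$. Monotonicity gives $z(s)\cdot Sz(s)\ge\lambda(J)$, and therefore $z(s)=q_J$, for all $s>0$.
\end{proof}

\section{Proofs of the main theorems}

Except in Section \ref{sectss} we take $\mu_K=0$. Let $\LL$ be the generator. For a function $V$ of the state, $\Gamma V=\LL V^2-2V\LL V$ is the sum of the squared jumps of $V$, weighted by their rates. The constants $C,c_0>0$ do not depend on $K$ and may change from line to line.

\subsection{Martingale estimates}

\begin{lemma}\label{barrier}
Let $\DD$ be a set of states with $N\le CK$, from which the jumps of $V$ are bounded by $C$. Suppose that $V_0\le-K^\gamma$ for some $\gamma>0$, and that $\LL V\le-c_0\Gamma V$ on $\DD\cap\{-K^\gamma\le V<0\}$. Then w.h.p.\ $V<0$ up to and including the minimum of $K$ and the exit time from $\DD$.
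\end{lemma}
\begin{proof}
For a small fixed $\alpha>0$, Taylor's formula gives $\LL e^{\alpha V}\le0$ on $\DD\cap\{-K^\gamma\le V<0\}$. On $\DD\cap\{V<-K^\gamma\}$ we have $\LL e^{\alpha V}\le CKe^{-\alpha K^\gamma}$. By Dynkin's formula, the probability of failure is at most $(1+CK^2)e^{-\alpha K^\gamma}$.
\end{proof}

For a resident $k$ put
\[
\DD_\delta=\{1-p_k<\delta,\ |N/K-\bar n_k|<M\delta\}.
\]
For $N\le CK$ we have $\LL N=N\big(c_k(\bar n_k-N/K)+O(1-p_k)\big)$. Fix $M$ large and apply Lemma \ref{barrier} to $\pm(N-K\bar n_k)-M\delta K$ with $\gamma=1/2$. If $n(0)\to\nn_k$ and $\delta$ is small, we find that w.h.p.
\begin{equation}\label{size}
\text{up to time $K$, the process can leave $\DD_\delta$ only through }1-p_k\ge\delta.
\end{equation}

\begin{lemma}\label{mart}
Let $W\ge0$ be a function of the state and $\tau$ a bounded stopping time. Suppose that before $\tau$ the jumps of $W$ are bounded by $C$ and $\Gamma W\le CW$. Let $\alpha_t$ be bounded and adapted, $I_t=\int_0^t\alpha$, and $\omega=\omega_K\to\infty$. Under the following hypotheses before $\tau$, the conclusions hold w.h.p.\ for all $t\le\tau$.
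\begin{itemize}
\item[(a)] If $\LL W\le\alpha W$, then $W_t\le\omega W_0e^{I_t}$.
\item[(b)] If $\LL W\ge\alpha W$ and $W\ge2C$, then $W_t\ge\omega^{-1}W_0\exp(I_t-2C\int_0^tW^{-1})$.
\item[(c)] Suppose that $\LL W\le\alpha W$ and $\Gamma W\ge c_0W$, that zero is absorbing for $W$, and that its nonzero values are at least $c_0$. Then $W_t=0$ whenever $\int_0^te^{-I}\ge\omega W_0$.
\end{itemize}
\end{lemma}
\begin{proof}
In (a), $We^{-I}$ is a nonnegative supermartingale up to $\tau$, and we use the maximal inequality. In (b) we have $\LL(1/W)\le(-\alpha+2C/W)/W$ and argue in the same way.

In (c) we may assume $W_0>0$. There is $c'>0$ such that, for $0<z\le1$,
\[
\LL(1-e^{-zW})\le We^{-zW}(\alpha z-c'z^2).
\]
Define the adapted process $z_t$ by
\[
1/z_t=c'e^{I_t}\Big(\omega W_0-\int_0^te^{-I}\Big),
\]
up to the first time $\rho$ at which $z_\rho=1$. Then $\dot z=-\alpha z+c'z^2$, so $1-e^{-z_tW_t}$ is a supermartingale up to $\rho\wedge\tau$. Its initial value is at most $1/(c'\omega)$. Hence $\PP(\rho\le\tau,\,W_\rho>0)\le C/\omega$. Finally, $\int_0^te^{-I}\ge\omega W_0$ implies $\rho\le t$.
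\end{proof}

\subsection{Phases 1 and 2: Establishment and replacement}\label{secsweep}

\begin{proposition}\label{sweep}
Assume \textbf{(A)} and \textbf{(B)}, and let $m(k,l)>0$. Suppose that $n(0)\to\nn_k$ and $X_i(0)\to\xi_i\in(-1,0)\cup\{-\infty\}$ for $i<k$. Suppose also that exactly one individual carries an allele greater than $k$, and that its genotype is $kl$. There are a stopping time $\rho\le CL$ and an event $\mathcal I$, determined at time $\rho$, with the following properties.
\begin{itemize}
\item[(i)] $\PP(\mathcal I)\to[F_{kl,k}]_+/f$.
\item[(ii)] On $\mathcal I$, $n(\rho)\to\nn_l$. On its complement, $n(\rho)\to\nn_k$ and w.h.p.\ $N_l(\rho)=0$.
\item[(iii)] On $[0,\rho]$, $X_i\to\xi_i$ uniformly for $i<k$, and w.h.p.\ $N\le CK$ and $N_{kk}>N/L$.
\end{itemize}
\end{proposition}
\begin{proof}
Fix a small $\delta$. For $i<k$ put $U_i=\sum_jv^k_{ij}N'_{ij}$, which is comparable to $N_i$. Since $v^k_{ik}=1$, \eqref{rates} gives
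\begin{equation}\label{crude}
\LL U_i=fN_i\sum_jv^k_{ij}p_j-\sum_jv^k_{ij}d_{ij}N'_{ij}=O(\delta)U_i\quad\text{on }\DD_\delta .
\end{equation}
Whenever $N\le CK$, we also have $|\LL U_i|+\Gamma U_i\le CU_i$. We apply Lemma \ref{mart}(a,b), noting that $U_i$ starts at zero or at a positive power of $K$. It shows that $X_i$ changes by $O(\delta)$ during a time $O(L)$ spent in $\DD_\delta$, and by $o(1)$ during any further bounded time.

\step{Phase 1.} Let $j=\lceil1/\delta\rceil$. On bounded time intervals $n\to\nn_k$. While $N_l<j$, genotype $kl$ is born at rate $fp_kN_l$, and the other carriers of $l$ are born at rate $o(1)$. Thus $N_{kl}$, stopped on $\{0,j\}$, converges in law to a linear birth-and-death process with rates $f$ and $d_{kl}(\nn_k)$. The hitting time of $\{0,j\}$ is tight, and the limiting probability of hitting $j$ tends to $[F_{kl,k}]_+/f$ as $\delta\to0$. If $0$ is hit first, let $\rho$ be this time.

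Suppose that $F_{kl,k}>0$ and that $j$ is hit. In $\DD_\delta$, $N_{kl}$ dominates a linear birth-and-death process with rates $f(1-\delta)$ and $d_{kl}(\nn_k)+C\delta$. This process is supercritical. It exceeds any given multiple of $K$ within a time $CL$, except with a limiting probability that vanishes as $\delta\to0$. The population must then have left $\DD_\delta$. By \eqref{size} and the bound on the $X_i$, it does so with $p_l=\delta+o(1)$.

\step{Phase 2.} The limit points of the exit states lie in a compact set of states that contain only $k$ and $l$ and have $p_l=\delta$. By \textbf{(B)} and compactness, all solutions of \eqref{ode} starting there come within $\delta/2$ of $\nn_l$ in a bounded time. Meanwhile $n_{kk}$ stays bounded away from zero. By \textbf{(A)} we have $\dot\Sigma\le f\Sigma-c_0\Sigma^2$, so $\Sigma$ has a bound independent of $\delta$. Proposition \ref{lln} transfers these facts to the process. Let $\rho$ be the first time at which it is within $\delta$ of $\nn_l$, and let $\mathcal I$ be this outcome.

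For fixed $\delta$ the assertions now hold up to errors that vanish with $\delta$. We truncate $\rho$ at $CL$ and let $\delta=\delta_K\to0$ sufficiently slowly.
\end{proof}

\subsection{Phase 3: Evolution of the hidden alleles}\label{sechidden}
Here no allele greater than $k$ is present, so $|p|=1-p_k$. Let $E$ be the number of individuals that do not carry $k$. The genotype counts that make up $E$ may be zero most of the time, and we do not approximate them. We absorb them into weights instead.

\begin{lemma}\label{weights}
There is $C_0$ with the following property. For all $\e,b>0$ there are functions $W_i^\pm$, $i<k$, and constants $C,c_0$ such that, for small $\delta$ and large $K$, on $\DD_\delta$,
\begin{gather}
p_i/C_0\le W_i^\pm/K\le C_0p_i,\qquad|W_i^\pm/K-p_i|\le C_0E/K,\label{comp}\\
\pm\big(\LL W_i^\pm-(Sp)_iW_i^\pm\big)\le\big(\e|p|-bE/K+C/K\big)W_i^\pm.\label{drift}
\end{gather}
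The bounds \eqref{comp} also hold one jump away from $\DD_\delta$. If $W$ is one of the $W^\pm_i$, or a sum of some of the $W_i^+$, then its jumps are bounded by $C$ and $c_0W\le\Gamma W\le CW$.
\end{lemma}
\begin{proof}
Write $v=v^k$ and $d=D_k+c_kN/K=f+O(\delta)$. By \textbf{(A)}, all genotypes containing $k$ have death rate $d+O(E/K)$. Take $\e_1>0$ smaller than $\e/(2f)$ and than half of every $v_{ij}$. With a large constant $b'$, set
\[
U_i^\pm=N_{ik}+\sum_{j<k}(v_{ij}\pm\e_1)N'_{ij},\qquad\Lambda^\pm=N\mp b'E,\qquad W_i^\pm=\frac{KU_i^\pm}{2\Lambda^\pm}.
\]
We choose $\delta$ last, small compared with $\e_1$ and $1/b'$. Since $E\le\delta N$, \eqref{comp} follows.

Births increase $N'_{ij}$ at mean rate $fN_ip_j$. Therefore
\begin{equation}\label{LU}
\LL U_i^\pm=N_i\big((Sp)_i\pm f\e_1|p|\big)+(f-d_{ik})N_{ik}+\sum_{j<k}\big(f-(v_{ij}\pm\e_1)d_{ij}\big)N'_{ij}.
\end{equation}
The coefficient of $N'_{ij}$ in the last sum is $\mp\e_1d_{ij}(\nn_k)+O(\delta)$. Replacing $N_i$ and $N_{ik}$ by $U_i^\pm$ in the first two terms costs $O(\delta)\sum_{j<k}N'_{ij}$, which the last sum absorbs. Thus, with $C_1$ independent of $b'$,
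\begin{equation}\label{num}
\pm\big(\LL U_i^\pm-((Sp)_i+f-d)U_i^\pm\big)\le\big(f\e_1|p|+C_1E/K\big)U_i^\pm .
\end{equation}
Next, $\LL N=(f-d)N+O(E)$ and $\LL E\le fN|p|^2-\underline DE$, where $\underline D=\min_jD_j$. Hence
\begin{equation}\label{den}
\pm\big(\LL\Lambda^\pm-(f-d)\Lambda^\pm\big)\ge(b'\underline D/2-C_1)E-b'fN|p|^2 .
\end{equation}

We now drop the indices. The total jump rate is $O(K)$, and $U$ jumps at rate $O(U)$. If $U$ and $\Lambda$ have the bounded increments $\partial U$ and $\partial\Lambda$, then
\[
\partial W=\frac K2\Big(\frac{\partial U}\Lambda-\frac{U\,\partial\Lambda}{\Lambda^2}\Big)+O\Big(\frac{|\partial U|}K+\frac U{K^2}\Big).
\]
So $\LL W/W=\LL U/U-\LL\Lambda/\Lambda+O(1/K)$. For large $b'$, \eqref{num} and \eqref{den} give \eqref{drift}. The expansion also shows that the jumps of $W$ are bounded and that $\Gamma W\le CW$. Finally, carriers of $i$ die at rate at least $c_0N_i$, and each such death lowers $W$ by at least $c_0$. The last two arguments apply equally to sums.
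\end{proof}

\begin{proof}[Proof of Theorem \ref{hidden}]
We may assume that the initial states are deterministic. Let $s_0=0$, and let $s_1<s_2<\cdots$ be the arrival times before $s_*$.

\step{Step 1: A good event.}
Fix a small $\delta$. Let $\tau$ be the minimum of $K^{3/4}$, the exit time from $\DD_\delta$, and the time at which $p=0$. With the clock \eqref{clock}, define
\[
\zeta_K=\frac{\sigma(\tau)}L,\qquad t(s)=\inf\{t:\sigma(t)\ge sL\}\wedge\tau,\qquad Z^K(s)=\frac1L\int_0^{t(s)}p\,dt .
\]
We write $p[s]=p(t(s))$ and $X[s]=X(t(s))$. For almost every $s<\zeta_K$ we have $\dot Z^K=p[s]/|p[s]|$. For a given $r$ with $s_r\le\zeta_K$ put
\[
Y_i^K(s)=X_i[s_r]+\big(S(Z^K(s)-Z^K(s_r))\big)_i .
\]
Choose $\omega\to\infty$ with $\omega\le L$ and $\omega^2|p(0)|\to0$. We apply Lemma \ref{mart} to $W^\pm_i$, starting from each of the finitely many stopping times $t(s_r)$. There is $\e=\e(\delta)$, tending to zero with $\delta$, such that w.h.p.\ the following hold for all $i<k$, all $r$ and all $s\in[s_r,\zeta_K]$.
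\begin{itemize}
\item[(a)] $X_i[s]\le Y^K_i(s)+\e s+2L^{-1}\ln\omega$.
\item[(b)] $X_i[s]\ge Y^K_i(s)-\e s-2L^{-1}\ln\omega$, provided $Kp_i|p|\ge L$ on $[t(s_r),t(s))$.
\item[(c)] $X_i[s]=-\infty$, provided $\int_{s_r}^sK^{-1-Y^K_i(s')-\e s'}\,|p[s']|^{-1}\,ds'\ge1$.
\end{itemize}
Here the term $C/K$ in \eqref{drift} is negligible because $\tau\le K^{3/4}$. In (b) we used $1/W_i^-=o(|p|)$. In (c) we used $dt=L\,ds/|p|$, and Lemma \ref{mart}(c) with $\sqrt L$ in place of $\omega$. The \emph{good event} is the event that (a)--(c) and \eqref{size} hold.

\step{Step 2: Reduction to a deterministic statement.}
We show that, for any prescribed accuracy, all small $\delta$ and then all large $K$, every trajectory in the good event satisfies (i) and (iii) to that accuracy. If this failed, there would be violating trajectories along a sequence with $\delta\to0$ and with $K\to\infty$ as fast as we wish.

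It therefore suffices to consider a fixed sequence of good trajectories with
\begin{equation}\label{seq}
\delta=\delta_K\to0,\qquad\delta_K\ge1/L,\qquad\omega^2|p(0)|/\delta_K\to0,
\end{equation}
and to prove the assertions along a subsequence. We may assume that $\zeta_K\to\zeta\in[0,\infty]$ and, by the Arzel\`a--Ascoli theorem, that $Z^K\to Z$ locally uniformly.

\step{Step 3: Identification of one linear piece.}
Assume inductively that $\zeta_K\ge s_r$ for large $K$ and that $X_i[s_r]\to\xi_i(s_r)$ for all $i<k$. Then $Y^K$ converges to $Y(s)=\xi(s_r)+S(Z(s)-Z(s_r))$. Put $J=J(\xi(s_r))$, $q=q_J$ and
\[
\hat\xi(s)=\xi(s_r)+(s-s_r)Sq,\qquad\hat h(s)=h(s_r)+(s-s_r)\lambda(J).
\]
Let $\bar s\le\infty$ be the first time at which $\hat h=-1/2$, or $\hat\xi_i=\hat h$ for some $i\notin J$. A coordinate that has crossed the line $-1-\hat h$ stays below it, and hence below $\hat h$, up to $\bar s$. So $\bar s$ is the next arrival or the extinction time of the exponent path, unless recovery comes earlier.

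We claim that
\begin{equation}\label{claim}
Z(s)-Z(s_r)=(s-s_r)q\qquad\text{for }s_r\le s\le\bar s\wedge\zeta .
\end{equation}
Suppose that this holds up to some $s'\in[s_r,\bar s\wedge\zeta)$. By Lemma \ref{simple}(i), the set $J'=J(\hat\xi(s'))$ is simple, with equilibrium $q$. Choose $s''\in(s',\zeta)$ so close to $s'$ that
\[
Y_i>-\tfrac12\ \text{ on }[s_r,s'']\text{ for }i\in J',\qquad Y_j<\max_{i\in J'}Y_i\ \text{ on }[s',s'']\text{ for }j\notin J'.
\]
For $i\in J'$ the proviso in (b) cannot fail up to $s''$. Indeed, at the first failure (b) would still apply, and would give $Kp_i|p|\ge Kp_i^2\ge K^{c_0}$. Hence $X_i[s]\to Y_i(s)$ uniformly on $[s_r,s'']$ for $i\in J'$.

Together with (a), this shows for $s\in[s',s'']$ that $p_j[s]/|p[s]|\to0$ whenever $Y_j(s)<\max_{J'}Y(s)$. By dominated convergence, $\dot Z$ is almost everywhere on $[s',s'']$ a probability vector supported on the maximisers of $Y$ in $J'$. The values $Y_i(s')$, $i\in J'$, are equal. So Lemma \ref{fp} applies to $Z(s'+\cdot)-Z(s')$ and extends the identity to $s''$. By continuity, this proves \eqref{claim}.

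Now fix a finite $s'\le\bar s$ with $\hat h(s')>-1/2$. We use (a) for all alleles, and (b) as above for one allele in the support of $q$. This gives
\begin{equation}\label{total}
|p[s]|=K^{\hat h(s)+o(1)}\qquad\text{uniformly on }[s_r,s'\wedge\zeta_K].
\end{equation}
On this interval, the first-failure argument and \eqref{total} give $X_i[s]-\hat\xi_i(s)\to0$ as long as $\hat\xi_i+\hat h>-1$. Once $\hat\xi_i+\hat h<-1$, the integrand in (c) tends to infinity and allele $i$ is absent. Both statements are uniform away from the time of loss.

\step{Step 4: The exit time.}
Suppose that $\zeta_K\le s'$ along a subsequence. By \eqref{total} for this and the earlier pieces, $p(\tau)\ne0$ and $\tau\le K^{1/2}$. By \eqref{size} we must have $|p(\tau)|\ge\delta_K$, so that $\hat h(\zeta)=0$. Thus either $\zeta=0$, or the path has reached $h=0$ at the positive time $\zeta$.

The case $\zeta=0$ is impossible. It requires $h(0)=0$, so that there is a single leader $j$, with $S_{jj}<0$. Then $p_j/|p|\to1$ uniformly on $[0,\tau]$, and hence $(SZ^K(s))_j+\e s\le0$ for $s\le\zeta_K$. Now (a) and \eqref{seq} give $|p(\tau)|\le2\omega^2|p(0)|<\delta_K$, a contradiction.

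If $\bar s=s_{r+1}<s_*$, we may take $s'=\bar s$ and conclude that $\zeta_K>s_{r+1}$ for large $K$. No allele is lost at $s_{r+1}$, so the induction continues. It follows that $\zeta\ge s_*$, and that $X_i[s]\to\xi_i(s)$ locally uniformly on $[0,s_*)$ away from the times of loss. If the path ends in recovery, then $s_*<\bar s$ on the last piece, and $\hat h>0$ after $s_*$. As $|p|\le1$, \eqref{total} forces $\zeta=s_*$, and then $\tau=\tau_\delta$.

\step{Step 5: Return to real time.}
Since $t(s)=L\int_0^s|p[s']|^{-1}ds'$, \eqref{total} gives
\[
\frac{\ln t(s)}L\to\max_{[0,s]}(-h)\qquad\text{for }0<s<s_*.
\]
The function $-h$ increases strictly until it reaches $u_*$. Hence $K^u<\tau$ and $\sigma(K^u)/L\to s(u)$, locally uniformly in $u\in[0,u_*)$. As $|n-\nn_k|\le C\delta$ before $\tau$, this proves (i). In the case of recovery the same formula gives $L^{-1}\ln\tau\to u_*$, which proves (iii).

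\step{Step 6: Extinction.}
If the path ends in extinction, all alleles outside the final set $J$ of leaders are lost strictly before $s_*$. By (i), we can choose $u<1/2$ such that, at time $K^u$, w.h.p.\ all hidden alleles present belong to $J$ and $K|p|\le K^{1/2+\gamma/2}$. Let $W=\sum_{i\in J}W_i^+$. By \eqref{comp},
\[
\sum_{i\in J}(Sp)_iW_i^+\le K\lambda(J)|p|^2+C_2|p|E,
\]
where $C_2$ does not depend on $\e$ or $b$. As $\lambda(J)<0$, we can take $\e$ small and $b$ large in \eqref{drift} and obtain $\LL W\le CW/K$ on $\DD_\delta$.

By Lemma \ref{mart}(a) and \eqref{size}, the process w.h.p.\ stays in $\DD_\delta$ until time $K^{1/2+\gamma}$. By Lemma \ref{mart}(c), $W=0$ at that time. Since $\delta$ is arbitrarily small, (ii) follows.
\end{proof}

\subsection{The mutation time scale}\label{sectss}

\begin{proof}[Proof of Theorem \ref{tss}]
We restart the clock whenever the fate of a mutant has been decided. Up to the next marked birth, the process coincides with the process without mutation. Say that the population \emph{represents} $(k,\xi)$ if no allele greater than $k$ is present and, for the process without mutation,
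\[
n\to\nn_k\ \text{ uniformly on }[0,TL],\qquad(X_i)_{i<k}\to\xi\ \text{ uniformly on }[T/L,TL].
\]
By \eqref{size}, the initial population represents the initial state of the limit process.

Suppose that the population represents $(k,\xi)$. Marked births occur at rate $(f\bar n_k+o(1))/T$. The time of the first one, divided by $T$, is thus asymptotically exponential with parameter $f\bar n_k$. In particular this birth falls in $[T/L,TL]$ w.h.p., so the exponents at that moment converge to $\xi$. Before mutation the newborn is w.h.p.\ of genotype $kk$, and it becomes $kl$ with probability $m(k,l)$. Proposition \ref{sweep} now applies, since w.h.p.\ no further birth is marked within a time $CL$. Successful invasions therefore occur at the rates \eqref{jump}.

Suppose first that the allele is unchanged or that the mutant fails. Then the exponents still converge to $\xi$. If $k>0$, $\xi$ is an admissible point of an exponent path, with $h(\xi)=-\beta$ and $\beta<u_*$. By Theorem \ref{hidden}(i), or by \eqref{size} if $k=0$, the population again represents $(k,\xi)$.

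Suppose next that the mutant succeeds. By Proposition \ref{sweep}(iii), the exponents at time $\rho$ converge to the vector $\xi^0$ in the definition of the jump. In the first case of \textbf{(D)}, Theorem \ref{hidden}(i) shows that the population represents $(l,\Phi_\beta(\xi^0))$. In the second case, parts (i) and (iii) show that $\sum_{i<l}p_i$ falls below $1/L$ and then reaches $\delta$, within a time $o(T/L)$. W.h.p.\ no birth is marked in the meantime, so $R_\delta$ occurs within this period.

W.h.p.\ $R_\delta$ does not occur at any other stage. Indeed, while $k$ is resident or is being replaced, $\sum_{i<l'}p_i$ tends to zero for $l'\le k$, and has not yet been below $1/L$ for $l'>k$.

We iterate by the strong Markov property. The number of marked births before $tT\wedge R_\delta$ is tight. Moreover, w.h.p.\ a given time $tT$ does not lie within $2T/L$ after one of them. The convergence of the finite-dimensional distributions follows.
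\end{proof}

\begin{proof}[Proof of Corollary \ref{pheno}]
After a substitution of $k$ by $l$, the only leader is $k$. Since competition is phenotypic, $S^l_{ik}=S^l_{kk}<0$ for all $i\le k$. All finite coordinates have the same velocity, so there is no arrival and the path ends in extinction. Thus $\Phi_u(\xi^0)_i=\xi^0_i-u$ as long as $\xi_i^0-2u>-1$.

By induction, if the allele that was resident $r$ substitutions ago is still present, it starts this path at $-(r-1)\beta$. It is lost before, at, or after $u=\beta$ according to whether $(r+1)\beta$ is greater than, equal to, or less than one.
\end{proof}

\begin{proof}[Proof of Corollary \ref{deep}]
Assumption \textbf{(B)} holds by Lemma \ref{checkB}, and the limit process makes all $r+1$ substitutions. Exclude $\beta\in\{1/2,\dots,1/(r+1)\}$. The previous proof describes the first $r$ substitutions. After the last one we apply Theorem \ref{hidden}, with $\xi^0_{r-j}=-j\beta$ if $(j+1)\beta<1$ and $\xi^0_{r-j}=-\infty$ otherwise. As long as $r$ is the only leader, the coordinates $1,\dots,r$ move in parallel, and allele $0$, if present, has exponent
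\[
-r\beta-(1-\theta)u .
\]
If $\beta>\beta_c$, then allele $0$ is absent or does not catch up with the leader by $u=1/2$. The path ends in extinction.

If $\beta<\beta_c$, it catches up at $u=r\beta/\theta<1/2$. It is not lost earlier, because $\xi_0+h$ is linear and exceeds $-1$ at both ends. The set $\{0,r\}$ is simple by Lemma \ref{simple}(ii), and $\lambda(\{0,r\})\ge S^H_{00}>0$. Another allele is lost at exactly this moment for only finitely many $\beta$. Afterwards $h$ increases and the finite coordinates among $1,\dots,r-1$ decrease. So there is no further arrival, and the path ends in recovery.
\end{proof}

\subsection{Proof of Theorem \ref{bcn}}\label{secbcn}
Write $x=N_{aa}$, $y=N_{aA}$ and $z=N_{AA}$. We call the individual that chooses the partner the mother. The total birth rate is still $fN$, so \eqref{size} remains valid.

\step{Step 1: Invasion of $B$.}
As long as $n_{AA}$ is bounded away from zero, every pool of partners has a size of order $K$. The rescaled rates are then locally Lipschitz, so the law of large numbers of \cite{EK} applies. Moreover, the birth rates differ from \eqref{rates} by $O(xN_B/K)$ in total. This is $O(N_a)$, and near $\nn_A$ it is both $O(\delta N_a)$ and $O(p_aN_B)$. Without allele $a$, the model is that of Lemma \ref{checkB}. Hence the proof of Proposition \ref{sweep} applies to $(k,l)=(A,B)$, and $B$ invades with limiting probability $\Delta/f$.

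If $B$ fails, we are back in the model \eqref{rates}, and by Theorem \ref{hidden}(ii) allele $a$ dies out without becoming macroscopic. If $B$ invades, we restart the clock at $\rho$, so that
\begin{equation}\label{start}
n(0)\to\nn_B,\qquad X_A(0)\to0,\qquad X_a(0)\to-\beta,\qquad z(0)>N(0)/L .
\end{equation}
From now on $\DD_\delta$ refers to the resident $B$, and $E=x+y+z$.

\step{Step 2: Drift estimates.}
Put $v=f/(f+\Delta-\eta\bar n_B)$. Our hypotheses give $20/21<v<2$. We have
\[
S_{AA}=-\frac{f\Delta}{f+\Delta},\qquad S_{aA}=f(v-1)=(1-\theta)S_{AA}>-\Delta .
\]
Define $W_a^\pm$ and $W_A^\pm$ as in Lemma \ref{weights}, except that each $aa$ individual has a fixed weight $w>0$ in $U_a^\pm$. Accordingly, redefine $S_{aa}=f(w/2-1)$.

Mothers other than $aa$ give birth as in a randomly mating population from which the $aa$ individuals have been removed, up to changes of total rate $O(xE/K)=O(\delta x)$. That population has $N_a-2x$ copies of $a$, and allele frequencies $p+O(x/K)$. An $aa$ mother has an $aa$ offspring with probability $\pi=(x+y/2)/E$, and an $aA$ offspring otherwise. Put
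\[
\phi_A=f(1-\pi)v,\qquad\phi_a=f(1-\pi)v+f\pi w-w(D+\Delta).
\]
Up to an error $O(\e_1+\delta)x$, the effect on \eqref{LU} is to add $\phi_Ax$ for $i=A$, and to replace the summand $j=a$ by $\phi_ax$ for $i=a$. In the latter case $\e_1|p|$ also becomes $\e_1p_A$. The bound on $\LL E$ gains a term $O(x)$, which contributes $O(b'\delta x)$ to the estimate of $\LL W_i^\pm$. For sufficiently small $\e_1$ and $\delta$, the proof of Lemma \ref{weights} therefore gives, on $\DD_\delta$,
\begin{equation}\label{drift2}
\pm\Big(\LL W_i^\pm-(Sp)_iW_i^\pm-\phi_i\frac{Kx}{2N}\Big)\le\Big(\e|p|-\frac{bE}K+\frac CK\Big)W_i^\pm+\e x .
\end{equation}
The other assertions of that lemma are unchanged. Indeed, $x(1-\pi)\le N_A$, so carriers of each allele $i$ are still born at rate $O(N_i)$.

\step{Step 3: Recovery for $\beta<\theta/2$.}
Take $w=4$, so that $S_{aa}=f$. Then $\phi_A\le fv$ and $\phi_a\ge fv-4(D+\Delta)\ge0.58fv$. Hence $2\phi_a-\phi_A\ge c_0$. Choose $\kappa$ with
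\[
\max(0,1-\theta)<\kappa<1-2\beta,
\]
and set
\[
P=\frac{W_a^-}K,\qquad Q=\frac{W_A^+}K,\qquad Y=Q+\frac{2P}{1-\kappa},\qquad\Psi=\frac P{Y^\kappa}.
\]
By \eqref{comp}, for large $b$ we may replace $(p_a,p_A)$ by $(P,Q)$ in the terms $(Sp)_i$ of \eqref{drift2}. For small $\e$ we obtain
\begin{align*}
Y\Big(\frac{\LL P}P-\kappa\frac{\LL Y}Y\Big)&=(Q+2P)\frac{\LL P}P-\kappa\LL Q\\
&\ge(S_{aA}-\kappa S_{AA})Q^2+\big(f+(2-\kappa)S_{aA}\big)PQ+2fP^2-O(\e)Y^2-\frac{CY}K\\
&\ge c_0Y^2-\frac{CY}K .
\end{align*}
In the second line we dropped the terms containing $x$, whose sum is nonnegative because $2\phi_a-\phi_A\ge c_0$. In the third we used that all three coefficients are positive. Taylor's formula, with $\Gamma P\le CP/K$ and $\Gamma Y\le CY/K$, gives for large $KP$
\[
\LL(1/\Psi)\le\big(-c_0Y+C/(KP)\big)/\Psi .
\]

Fix $0<\gamma<1-2\beta/(1-\kappa)$. Let $\tau$ be the minimum of $K^{1/2}$, the exit time from $\DD_\delta$, and the first time at which $KPY<K^\gamma$. Then $\Psi^{-1}\exp(\frac{c_0}2\int_0^tY)$ is a supermartingale up to $\tau$. By \eqref{start}, w.h.p.
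\begin{equation}\label{psi}
\Psi_t\ge K^{-\beta-o(1)}\exp\Big(\frac{c_0}2\int_0^tY\Big)\qquad\text{for all }t\le\tau .
\end{equation}
As $\Psi\le Y^{1-\kappa}$, it follows that
\[
Y\ge K^{-\beta/(1-\kappa)-o(1)},\qquad KPY=K\Psi Y^{1+\kappa}\ge K^{1-2\beta/(1-\kappa)-o(1)}>K^\gamma .
\]
Since $\Psi$ is bounded, \eqref{psi} also gives $\int_0^\tau Y\le CL$, and so $\tau<K^{1/2}$. By \eqref{size}, w.h.p.\ $p_a+p_A\ge\delta$ at time $\tau$.

This exit cannot be caused by $A$ alone. Let $\delta'>0$ be sufficiently small in terms of $\delta$, and let $V=W_A^+-\delta K/(2C_0)$. On $\DD_\delta\cap\{p_a<\delta'\}$, \eqref{drift2} gives $\LL V\le-c_0K$ whenever $-K^{1/2}\le V<0$, while $\Gamma V\le CK$. By Lemma \ref{barrier} and \eqref{comp}, w.h.p.\ $p_A<\delta/2$ up to and including the exit from this set. Hence $p_a$ reaches $\delta'$.

At that moment either $x\ge\delta'N/2$, or there are at least $\delta'N$ heterozygous carriers of $a$. These are compatible with each other. In the second case, w.h.p.\ the per capita death rates stay bounded during the next unit of time, so a fixed fraction of these carriers survives it. They produce $aa$ offspring at rate at least $c_0K$, and a fixed fraction of those survives as well. In both cases $n_{aa}$ reaches a positive level that does not depend on $K$.

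\step{Step 4: Extinction for $\beta>\theta/2$.}
Now $\theta<1$, and we can choose $u$ and $\gamma$ with
\[
\frac{1-\beta}{2-\theta}<u<\frac12,\qquad0<4\gamma<\min\Big\{\beta-\frac\theta2,\,1-2u\Big\}.
\]
We first show that $aa$ individuals rarely find partners carrying $a$. Let $U=\sum_jv^B_{Aj}N'_{Aj}$, and now put
\[
Y=\frac{U^2}K,\qquad G=y+\frac{4f}{D+\Delta}\,x,\qquad V_1=K^{-\gamma}Y-z,\qquad V_2=G-K^{-2\gamma}Y .
\]
Thus $Y$ is comparable to $Kp_A^2$. Consider
\[
\DD'=\DD_\delta\cap\{p_a<K^{-3\gamma}p_A,\ Kp_A^2>K^{4\gamma},\ V_1<0,\ V_2<0\}.
\]
By \eqref{start}, w.h.p.\ the process starts in $\DD'$ with $V_1,V_2\le-K^\gamma$. On $\DD'$ we have $\pi\le G/z\le K^{-\gamma}$. As in \eqref{crude}, $\LL U=O(\delta)U+O(x)=O(\delta)U$. Hence $|\LL Y|+\Gamma Y\le C\delta Y$. Counting births and deaths gives
\[
\LL z\ge c_0Y-Cz,\qquad\LL G\le CKp_ap_A+(1+o(1))fx-Dy-4fx\le CK^{-3\gamma}Y-c_0G .
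\]
If $V_1\ge-K^\gamma$, then $z=o(Y)$, so $\LL V_1\le-c_0Y$ and $\Gamma V_1\le CY$. If $V_2\ge-K^\gamma$, then $G\ge K^{-2\gamma}Y/2$, so $\LL V_2\le-c_0G$ and $\Gamma V_2\le CG$ for small $\delta$. By Lemma \ref{barrier}, w.h.p.\ the process does not leave $\DD'$ through $V_1\ge0$ or $V_2\ge0$ before time $K$.

Take $w=(fv+2)/(D+\Delta)$, so that $\phi_a\le-1$ on $\DD'$. There we also have $x\le K^{-2\gamma}Y=o(|p|W_A^\pm)$. Thus, for small $\e$, \eqref{drift2} implies \eqref{drift} on $\DD'$ for $W_a^+$ and $W_A^\pm$, with $2\e$ in place of $\e$.

Put $r(t)=|S_{AA}|\sigma(t)/L$. Stop the process when it leaves $\DD'$, when $r=u$, or at time $K^{3/4}$. Up to and including this time, Lemma \ref{mart}(a,b) gives w.h.p.
\[
p_A=K^{-r+O(\e)},\qquad p_a\le K^{-\beta-(1-\theta)r+O(\e)} .
\]
Since $S_{AA}<0$, part (a) with a slowly growing $\omega$ also gives $p_A=o(1)$. For small $\e$, these bounds, \eqref{size} and the choice of $\gamma$ exclude every exit from $\DD'$. They also bound the elapsed time by $K^{u+O(\e)}<K^{3/4}$. So $r$ reaches $u$.

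We apply Lemma \ref{mart}(c) to $W_a^+$. Here $e^{-I}=K^{(1-\theta)r+O(\e)}$ and $dt=K^{r+O(\e)}dr$. When $r=u$ we have, for small $\e$,
\[
\int e^{-I}dt\ge K^{(2-\theta)u-O(\e)}\ge L\,W_a^+(0),
\]
because $W_a^+(0)=K^{1-\beta+o(1)}$ and $(2-\theta)u>1-\beta$. Hence allele $a$ w.h.p.\ dies out, and $n_{aa}$ tends to zero uniformly in time. This completes the proof of Theorem \ref{bcn}.\qed

\end{document}
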